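# A quantitative Talenti-type comparison theorem with optimal exponent for $\mathrm{CD}(K,N)$ spaces and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add remainder terms to the pointwise and gradient Talenti-type comparisons on spaces with positive Ricci curvature. On an essentially non-branching $\mathrm{CD}(N-1,N)$ space, the gap between the symmetrized solution and the model solution at any single interior point controls the $N$-th power of the distance of the domain from a metric ball. The domain is an arbitrary open set, the datum is only integrable, the operator may be of $p$-Laplace type, and the exponent $N$ is optimal, even among smooth closed manifolds. We also estimate the distance of the solution from a radial function. The same method gives the Lévy–Gromov, Saint-Venant and Faber–Krahn inequalities with optimal asymmetry exponent. The first of these answers a question of Cavalletti, Maggi and Mondino.

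## 1. Introduction

Schwarz symmetrization replaces a function $u$ on $\Omega\subset\mathbb R^n$ by a radial non-increasing function $u^\star$, distributed like $|u|$, on the ball $\Omega^\star$ of the same volume. Talenti's theorem [Ta] states that if $-\Delta u=f$ in $\Omega$ and $-\Delta w=f^\star$ in $\Omega^\star$, with zero boundary values, then $u^\star\le w$. Equality forces $\Omega$ to be a ball, and it is natural to ask how fast the gap opens when $\Omega$ is deformed. In $\mathbb R^n$, Amato, Barbato, Masiello and Paoli [ABMP] bounded the gap from below by the cube of the Fraenkel asymmetry. Acampora, Lamboley and Mazari-Fouquer [ALM], building on [BDV], recently reached the optimal exponent $2$ for bounded data.

Mondino and Vedovato [MV] proved the comparison on $\mathrm{RCD}(K,N)$ spaces with $K>0$, together with rigidity and stability. Their stability theorem comes from compactness. It has no rate, it requires $\Omega$ to be a metric ball and $f$ to be bounded in $W^{1,2}$, and its conclusion concerns only the ambient space. Wu [Wu] extended comparison, rigidity and Gromov–Hausdorff stability to the $p$-Laplacian. For related inequalities there are quantitative estimates on the diameter [BBG, CMS, NV], on Neumann eigenfunctions [CMS] and on the distribution of almost extremal functions [FV]. For the shape of sets, the best result known to us is the quantitative Lévy–Gromov inequality of Cavalletti, Maggi and Mondino [CMM]. There the deficit controls the asymmetry to the power $N+2-\frac1N$, or $N+1-\frac1N$ on smooth manifolds, and the optimal exponent is left open.

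The purpose of this paper is to put the comparison of [MV] in quantitative form, with the optimal exponent.

Throughout, $(X,\mathsf d,\mathfrak m)$ is an essentially non-branching $\mathrm{CD}(N-1,N)$ space, not a point, with $N\in(1,\infty)$, $\mathfrak m(X)=1$ and $\operatorname{spt}\mathfrak m=X$. Up to scaling, this covers every $\mathrm{RCD}(K,N)$ space with $K>0$. The model space is $[0,\pi]$ with the probability measure $\mathfrak m_N=h\,dt$, where $h$ is a multiple of $\sin^{N-1}$. We set
$$H(r)=\int_0^rh,\qquad r_s=H^{-1}(s),\qquad I(s)=h(r_s).$$
For a Borel set $E$ of measure $v\in(0,1)$ we use the asymmetry of [CMM] and a combined defect:
$$\mathcal A(E)=\inf_{x\in X}\mathfrak m\big(E\triangle B_{r_v}(x)\big),\qquad \mathcal D(E)=\mathcal A(E)^N+(\pi-\operatorname{diam}X)^N .$$

The main result is Theorem 3.8. For the equation $-\Delta u=f$ on an open set $\Omega$ of measure $v$, it gives
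$$u^\star(\rho)+c\,(\pi-\operatorname{diam}X)^Nw(\rho)+c\,\|f\|_{L^1}\,\mathcal A(\Omega)^N\,(r_v-\rho)\le w(\rho)\qquad(0<\rho\le r_v),$$
with $c=c(N,v)>0$, and a similar remainder in the gradient comparison. The diameter term alone could be obtained by inserting [BBG] in the classical proof. The substance of the result is the asymmetry term.

We also prove:

- a *rigidity* statement for the space and the domain, with a Gromov–Hausdorff version free of the restrictions on $\Omega$ and $f$ in [MV] (Theorem 4.1);
- a *stability* estimate for the $L^1$ distance of $|u|$ from a radial function, when $N\ge2$ and $p\geq 2$ (Theorem 4.3).

The applications are:

- the inequality $\operatorname{Per}(E)\ge I(v)(1+c_N\mathcal D(E))$, with a constant independent of $v$ (Theorem 5.1);
- Saint-Venant and Faber–Krahn inequalities with remainder $\mathcal D(\Omega)$ (Theorem 5.2).

Proposition 5.3 shows that the exponent $N$ cannot be lowered. Optimality refers to estimates that are uniform in $X$. On a particular space a better exponent may hold, as it does for the perimeter on the round sphere [BDF]. The Appendix treats smooth manifolds.

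The proof uses the needle decomposition [Kl, CM]. From [CMM] we take the scheme of showing that most needles are long and start near a common point. Two further ingredients lead to the result. First, mass moves in only one direction along a transport ray. This classical feature of $L^1$ transport (see [EG]) determines at which end of *every* needle the set lies, a step that in [CMM] needs a separate isoperimetric argument. Second, we localize the capacity of a thin condenser instead of the perimeter of each level set. The decomposition preserves only one of the two volumes of the condenser, and a convexity argument handles the other. The use of capacities for a priori bounds goes back to Maz'ya [Ma].

## 2. Preliminaries

Fix $p\in(1,\infty)$, and write $p'=\frac p{p-1}$ and $N'=\frac N{N-1}$. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $N$, $p$ and an upper bound $v_0<1$ for the volumes involved. When $\Omega$ is given, $v_0=\mathfrak m(\Omega)$. We write $a\simeq b$ for $cb\le a\le Cb$.

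### 2.1. Perimeter and Sobolev spaces

We use the definitions of [MV, §2.1]. Thus $\operatorname{Per}(E)$ is the infimum of $\liminf\int\operatorname{lip}g_n\,d\mathfrak m$ over Lipschitz $g_n\to\chi_E$ in $L^1$. The space $W^{1,p}(X)$ is defined by relaxation of slopes, and $W_0^{1,p}(\Omega)$ is the closure of $\operatorname{Lip}_c(\Omega)$.

The minimal weak upper gradient has the following standard properties [AGS, Ch]. There are Lipschitz $g_n$ with $g_n\to g$ and $\operatorname{lip}g_n\to|\nabla g|$ in $L^p$. The function $|\nabla g|$ vanishes a.e. on the preimage under $g$ of a Lebesgue null set. For Lipschitz $\psi$, one has $|\nabla\psi(g)|=|\psi'(g)||\nabla g|$.

### 2.2. Curvature-dimension bounds and localization

We refer to [St, CMM] for the $\mathrm{CD}$ condition and for essential non-branching. By [St], $X$ is compact and geodesic, $\operatorname{diam}X\le\pi$, points and spheres are negligible, and
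$$\mathfrak m(B_r(x))\ge H(r). \tag{2.1}$$
Cumulative functions such as $H$ are extended to $\mathbb R$ by the values $0$ and $1$.

**Theorem 2.1** (Localization, [CM, §§3–5]). *Let $E$ be Borel with $\mathfrak m(E)=v\in(0,1)$. Let $\Pi$ be an optimal plan, for the cost $\mathsf d$, from $\mu_0=\mathfrak m|_E/v$ to $\mu_1=\mathfrak m|_{X\setminus E}/(1-v)$. Let $\varphi$ be a $1$-Lipschitz Kantorovich potential, so that $\varphi(y)-\varphi(x)=\mathsf d(x,y)$ for $\Pi$-a.e. $(x,y)$. There are a set $\mathcal T$ of full measure, a probability space $(Q,\mathfrak q)$ and a measurable map $\mathfrak Q:\mathcal T\to Q$ such that:*

1. *for $x,y\in\mathcal T$, $\mathfrak Q(x)=\mathfrak Q(y)$ if and only if $|\varphi(x)-\varphi(y)|=\mathsf d(x,y)$;*
2. *$\mathfrak m=\int\mathfrak m_q\,d\mathfrak q$, where for a.e. $q$ the probability $\mathfrak m_q$ is concentrated on $\mathfrak Q^{-1}(q)$ and $\mathfrak m_q(E)=v$;*
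3. *for a.e. $q$, $\mathfrak m_q=(\gamma_q)_\#(h_q\,dt)$ for a unit speed geodesic $\gamma_q:[0,D_q]\to X$ with $\varphi(\gamma_q(t))=\varphi(\gamma_q(0))+t$. On $(0,D_q)$ the density $h_q$ is positive and continuous, and $(h_q^{1/(N-1)})''+h_q^{1/(N-1)}\le0$ in distributions.*

### 2.3. The 1-dimensional model space

We have $I(\xi)=I(1-\xi)$. The derivative of $I^{N'}$ at $H(t)$ is a positive multiple of $\cos t$. Hence $I^{N'}$ and $I$ are concave, and
$$I(a)\ge(a/s)^{1/N'}I(s)\ge (a/s)\,I(s)\qquad(0\le a\le s\le1). \tag{2.2}$$
Also $h(t)\le Ct^{N-1}$, the ratio $H(t)/t^N$ is non-increasing, and $r_s\simeq s^{1/N}$. For $s\le v_0$ we have $I(s)\simeq s^{1/N'}$.

We work in the volume coordinate $\xi\in(0,1)$. For a measurable $S\subset(0,1)$ of Lebesgue measure $|S|$, put
$$a(S)=|S\setminus(0,|S|)|,\qquad a'(S)=|S\setminus(1-|S|,1)|.$$
Both are at most $\min\{|S|,1-|S|\}$. We call $S$ *oriented* if $|S\cap(0,\xi)|\ge\xi|S|$ for all $\xi\in(0,1)$. A set $J\subset(0,1)$ *separates* $S$ if $\chi_S$ is a.e. constant on every interval contained in $(0,1)\setminus J$. The next lemma is a uniform variant of the one-dimensional estimate in [CMM].

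**Lemma 2.2.** *If $J$ separates $S$, then*
$$\sum_{\xi\in J}I(\xi)\ge I(|S|)+\frac1{2N}I\big(\min\{a(S),a'(S)\}\big). \tag{2.3}$$
*If $S$ is contained in an oriented set $E$ of measure $v$, then $a'(S)\ge(1-v)|S|$.*

*Proof.* We may assume that the sum $P$ is finite, so that $J$ is locally finite. Make $\chi_S$ constant on $(0,\tau)$ and on $(1-\tau,1)$, equal to its adjacent value, and let $\tau\to0$ at the end. This reduces the proof to finite $J$. Discard the points where $\chi_S$ does not jump. If none remains, (2.3) is trivial. Otherwise list them so that $I(\xi_1)\ge I(\xi_2)\ge\cdots$.

On $\mathbb R/\mathbb Z$, $I^{N'}$ is a concave non-decreasing function of the distance from $0$, so it is even and subadditive. Since $|S|\equiv\sum\pm\xi_j\pmod 1$,
$$I(|S|)^{N'}\le\sum_jI(\xi_j)^{N'}\le I(\xi_1)^{N'-1}P .$$
Young's inequality gives $I(|S|)\le I(\xi_1)^{1/N}P^{1/N'}\le P-\frac1N(P-I(\xi_1))$. Let $b=\min\{\xi_2,1-\xi_2\}$, or $b=0$ if there is only one jump. Then $P-I(|S|)\ge I(b)/N$.

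Only $\xi_1$ can lie in $(b,1-b)$. So $S$ differs by measure at most $2b$ from an interval with an endpoint at $0$ or $1$. It therefore differs by at most $4b$ from such an interval of length $|S|$. Thus $\min\{a,a'\}\le2b$ and $I(\min\{a,a'\})\le2I(b)$, which proves (2.3).

Finally, with $m=|S|$,
$$a'(S)\ge|E\cap(0,1-m)|-|E\setminus S|\ge v(1-m)-(v-m)=(1-v)m.\qquad\square$$

### 2.4. Rearrangements and symmetrizations

Let $\mathfrak m(\Omega)=v$ and let $u$ be a Borel function vanishing outside $\Omega$. Put
$$\mu(t)=\mathfrak m(\{|u|>t\}),\qquad u^\sharp(s)=\inf\{t\ge0:\mu(t)\le s\},\qquad u^\star=u^\sharp\circ H .$$
Then $u^\sharp=0$ on $[v,1]$, and $u^\sharp$ is equimeasurable with $|u|$. For the solutions studied below $u^\sharp$ turns out to be continuous, so it agrees with the left-continuous version used in [MV].

We have $\mu(u^\sharp(\xi))=\xi$ whenever $(u^\sharp)'(\xi)<0$, and also whenever $\{|u|=u^\sharp(\xi)\}$ is negligible. By equimeasurability, if $S$ meets every level set of $|u|$ in a null set, then
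$$\int_S\psi(\mu(|u|))\,d\mathfrak m\le\int_0^v\psi(\xi)\,d\xi\qquad\text{for all Borel }\psi\ge0. \tag{2.4}$$
The same holds on $(0,1)$ with Lebesgue measure.

### 2.5. Poisson problem and capacities on the model space

For $f\in L^1(\Omega)$ and $\alpha>0$ define
$$\Phi(\xi)=\frac1\alpha\int_0^\xi f^\sharp,\qquad W(s)=\int_s^v\Phi^{\frac1{p-1}}I^{-p'}\,d\xi,\qquad w=W\circ H. \tag{2.5}$$
Then $-h|w'|^{p-2}w'=\Phi\circ H$. So $w$ solves $-\alpha h^{-1}(h|w'|^{p-2}w')'=f^\star$ on $(0,r_v)$, with $w(r_v)=0$ and no flux at $0$. For $p=2$ it is the model solution of [MV].

Put $R(s,v)=\int_s^vI^{-p'}d\xi$. The number $R(s,v)^{1-p}$ is the $p$-capacity of $[0,r_s]$ in $[0,r_v)$. In the next proof, asymmetry is passed to nearby level sets as in [HN].

**Lemma 2.3.** *Let $K\subset E\subset(0,1)$, with $E$ oriented, $|E|=v\le v_0$ and $|K|=\sigma\ge v/2$. Let $G:(0,1)\to[0,1]$ be locally absolutely continuous, with $G=1$ a.e. on $K$ and $G=0$ a.e. outside $E$. Then $\sigma<v$ and*
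$$\int_0^1I^p|G'|^p\ge R(\sigma,v)^{1-p}\Big(1+c\,(a(E)/v)^N+c\,(a(K)/v)^N\Big).$$

*Proof.* Continuity of $G$ excludes $\sigma=v$. For $t\in(0,1)$ let $S_t=\{G>t\}$, $\nu(t)=|S_t|\in[\sigma,v]$ and $P(t)=\sum_{G(\xi)=t}I(\xi)$. Since $K\subset S_t\subset E$ up to null sets, $a(S_t)\ge\beta(\nu(t))$, where
$$\beta(\xi)=\max\{0,\ a(E)-(v-\xi),\ a(K)-(\xi-\sigma)\}.$$
By Lemma 2.2, $\min\{a(S_t),a'(S_t)\}\ge(1-v)a(S_t)$. Then (2.3) and (2.2) give $P(t)\ge\omega(\nu(t))$, where
$$\omega=I\cdot\Big(1+\tfrac{1-v_0}{2N}(\beta/v)^{1/N'}\Big).$$
Let $S=\{0<G<1,\ G'\ne0\}$. The area formula, Hölder's inequality and (2.4) yield
$$1\le\int_0^1\frac{P(t)}{\omega(\nu(t))}\,dt=\int_S\frac{I|G'|}{\omega(\nu(G))}\le\Big(\int_0^1I^p|G'|^p\Big)^{1/p}\Big(\int_\sigma^v\omega^{-p'}\Big)^{1/p'} .$$
Since $I\simeq I(v)$ on $[v/2,v]$, the last integral is at most $R(\sigma,v)(1-cB)$, where $B$ is the mean of $(\beta/v)^{1/N'}$ on $[\sigma,v]$. The mean of a non-increasing function on $[0,v-\sigma]$ is at least its mean on $[0,v]$. Hence, for $a=a(E)$ and for $a=a(K)$,
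$$B\ge\frac1v\int_0^a\Big(\frac{a-z}v\Big)^{1/N'}dz\ge\frac12\Big(\frac av\Big)^{2-\frac1N}\ge\frac12\Big(\frac av\Big)^N .$$
We conclude with $(1-z)^{1-p}\ge1+(p-1)z$. $\square$

## 3. A quantitative Talenti-type comparison theorem

The equation enters only through an energy inequality.

**Assumption 3.1.** The set $\Omega\subset X$ is open with $\mathfrak m(\Omega)=v\in(0,1)$, $f\in L^1(\Omega)$ is not zero, $\alpha>0$, and $u\in W^{1,p}_0(\Omega)$ satisfies
$$\alpha\int_{\{t<|u|\le t'\}}|\nabla u|^p\,d\mathfrak m\le\int_\Omega|f|\,T_{t,t'}(|u|)\,d\mathfrak m\qquad(0\le t<t'), \tag{3.1}$$
where $T_{t,t'}(z)=\min\{(z-t)^+,t'-t\}$. We define $w$ by (2.5) and put $M=(\|f\|_{L^1}/\alpha)^{1/(p-1)}$.

**Remark 3.2.** One obtains (3.1) by testing an equation with $\operatorname{sgn}(u)T_{t,t'}(|u|)$. It holds with $p=2$ for the weak solutions of $-\mathcal L_{\mathcal E}u=f$ in [MV, Theorem 3.10], as shown in the proof of [MV, Lemma 3.6]. It also holds for $-\operatorname{div}\mathbf a(x,u,\nabla u)=f$ whenever $\langle\mathbf a(x,u,\nabla u),\nabla u\rangle\ge\alpha|\nabla u|^p$, and in particular for the $p$-Laplacian.

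For each Borel set $E$ with $0<\mathfrak m(E)<1$ we fix a decomposition as in Theorem 2.1. We also fix a minimum point $x_E$ of $\varphi$, called the *pole* of $E$. Put
$$\varepsilon_q=\pi-D_q,\qquad e(E)=\Big(\int\varepsilon_q^N\,d\mathfrak q\Big)^{1/N},\qquad H_q(t)=\int_0^th_q,\qquad I_q=h_q\circ H_q^{-1}.$$
For a Borel function $g$ and a Borel set $K$, let $g_q=g\circ\gamma_q\circ H_q^{-1}$ and $K_q=\{(\chi_K)_q=1\}\subset(0,1)$. Thus $|K_q|=\mathfrak m_q(K)$. Statements about $q$ are meant for $\mathfrak q$-a.e. $q$.

In Lemmas 3.3–3.5 the constants depend only on $N$. The first inequality below is a form of the Bérard–Besson–Gallot estimate (see [BBG] and [CMS, Lemma 3.1]).

**Lemma 3.3.** *We have $I_q\ge(1+c\varepsilon_q^N)I$ and $H(t)\le H_q(t)\le H(t+\varepsilon_q)$. If $g\in W^{1,p}(X)$, then $g_q$ has a locally absolutely continuous representative and*
$$\int|\nabla g|^p\,d\mathfrak m_q\ge(1+c\varepsilon_q^N)\int_0^1I^p|g_q'|^p. \tag{3.2}$$

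*Proof.* Fix $t_0\in(0,D_q)$ and let $\xi=H_q(t_0)$. By Sturm comparison, $h_q^{1/(N-1)}$ lies below a solution of $y''+y=0$ that touches it at $t_0$. This solution is positive on $(0,D_q)$. So there are $\lambda>0$ and $\tau\in[0,\varepsilon_q]$ with $h_q(t)\le\lambda h(t+\tau)$ on $(0,D_q)$ and equality at $t_0$. With $\zeta=H(t_0+\tau)$, integration gives
$$\xi\le\lambda\zeta,\qquad1-\xi\le\lambda(1-\zeta),\qquad1\le\lambda\big(1-H(\tau)-H(\varepsilon_q-\tau)\big).$$
The last inequality implies $\lambda\ge1+H(\varepsilon_q/2)$. Apply (2.2) to $\zeta\le\xi$ or to $1-\zeta\le1-\xi$, whichever holds. This gives $I(\zeta)\ge\lambda^{-1/N'}I(\xi)$, so
$$I_q(\xi)=\lambda I(\zeta)\ge\lambda^{1/N}I(\xi)\ge(1+c\varepsilon_q^N)I(\xi).$$
Integrating $1/I_q\le1/I$ over $(0,\xi)$ and over $(\xi,1)$ gives $t_0\le r_\xi\le t_0+\varepsilon_q$. This is the second claim.

For the last claim take $g_n$ as in §2.1. Along a subsequence, $g_n\to g$ and $\operatorname{lip}g_n\to|\nabla g|$ in $L^p(\mathfrak m_q)$ for a.e. $q$. Since $|(g_n\circ\gamma_q)'|\le(\operatorname{lip}g_n)\circ\gamma_q$, the limit $g\circ\gamma_q$ lies in $W^{1,p}_{\rm loc}(0,D_q)$, with derivative bounded by $|\nabla g|\circ\gamma_q$. The change of variable $\xi=H_q(t)$ gives (3.2). $\square$

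**Lemma 3.4.** *The set $E_q$ is oriented.*

*Proof.* Let $Q'\subset Q$ be measurable, $\tau\in\mathbb Q$ and $S=\mathfrak Q^{-1}(Q')\cap\{\varphi\le\tau\}$. Both marginals of $\Pi$ are absolutely continuous. So for $\Pi$-a.e. $(x,y)$, both points lie in $\mathcal T$, $\mathfrak Q(x)=\mathfrak Q(y)$ and $\varphi(x)\le\varphi(y)$. For such pairs $y\in S$ implies $x\in S$. Therefore $\mu_1(S)\le\mu_0(S)$, that is, $\mathfrak m(S\cap E)\ge\mathfrak m(E)\mathfrak m(S)$. As $Q'$ is arbitrary, for a.e. $q$,
$$\mathfrak m_q(E\cap\{\varphi\le\tau\})\ge\mathfrak m(E)\,\mathfrak m_q(\{\varphi\le\tau\})\qquad\text{for all }\tau\in\mathbb Q .$$
Since $\varphi$ increases along $\gamma_q$, the claim follows by continuity in $\tau$. $\square$

**Lemma 3.5.** *Let $A=2/(2^{1/N}-1)$ and $e=e(E)$. Then*
$$t\le\mathsf d(x_E,\gamma_q(t))\le t+A\varepsilon_q\qquad(0\le t\le D_q). \tag{3.3}$$
*In particular $\pi-\operatorname{diam}X\le\pi-\max\mathsf d(x_E,\cdot)\le e$. For $r>0$ and every Borel set $K$ of measure $s$,*
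$$\mathfrak m(B_r(x_E))\le H(r)+C(r^{N-1}e+e^N), \tag{3.4}$$
$$\mathfrak m(K\setminus B_{r_s}(x_E))\le\int\Big(a(K_q)+\big||K_q|-s\big|\Big)d\mathfrak q+Cs^{1/N'}e. \tag{3.5}$$

*Proof.* By minimality, $\mathsf d(x_E,\gamma_q(t))\ge\varphi(\gamma_q(t))-\varphi(x_E)\ge t$.

For the upper bound we use the usual volume argument for almost antipodal points. Let $2\rho=\mathsf d(x_E,\gamma_q(0))$, which we may assume positive. Both points are at distance at least $\pi-\varepsilon_q$ from $\gamma_q(D_q)$. If $\rho+\varepsilon_q\ge\pi$, then $\rho\le\pi/2\le\varepsilon_q$. Otherwise the balls $B_\rho(x_E)$, $B_\rho(\gamma_q(0))$ and $B_{\pi-\varepsilon_q-\rho}(\gamma_q(D_q))$ are disjoint, and (2.1) gives
$$2H(\rho)\le H(\rho+\varepsilon_q)\le(1+\varepsilon_q/\rho)^NH(\rho).$$
In both cases $2\rho\le A\varepsilon_q$, which proves (3.3).

By (3.3) and Lemma 3.3,
$$\mathfrak m_q(B_r(x_E))\le H(r+\varepsilon_q)\le H(r)+C(r^{N-1}\varepsilon_q+\varepsilon_q^N).$$
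Likewise $(B_{r_s}(x_E))_q$ contains $(0,H(r_s-A\varepsilon_q))$, and $H(r_s-A\varepsilon_q)\ge s-Cs^{1/N'}\varepsilon_q$. Integrating in $q$ gives (3.4) and (3.5). $\square$

**Proposition 3.6** (Quantitative isocapacitary inequality). *There is $\theta=\theta(N,p,v_0)\in(0,\frac12)$ with the following property. Let $K\subset E$ be Borel sets with $\mathfrak m(E)=v\le v_0$ and $\mathfrak m(K)=s\in[(1-\theta)v,v)$. Let $g\in W^{1,p}(X)$ satisfy $0\le g\le1$, $g=1$ on $K$ and $g=0$ outside $E$. Then*
$$\eta:=R(s,v)^{p-1}\int|\nabla g|^p\,d\mathfrak m-1\ \ge\ c\,e(E)^N,\qquad\mathfrak m(E\setminus B_{r_v}(x_E))\le Cv^{1/N'}\eta^{1/N}.$$
*If $N\ge2$, then also $\mathfrak m(K\setminus B_{r_s}(x_E))\le Cv^{1/N'}\eta^{1/N}$.*

*Proof.* **Step 1: convexity of the model capacity.** Let $\Lambda=1+\frac8{p-1}$ and require $\theta\le\frac1{2\Lambda}$. For $y\in[0,\Lambda]$ set $\sigma(y)=v-y(v-s)\in[v/2,v]$ and
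$$j(y)=\Big(\frac{I(v)}{I(\sigma(y))}\Big)^{p'},\qquad k(y)=\int_0^yj .$$
Concavity gives $|I'(\xi)|/I(\xi)\le1/\min\{\xi,1-\xi\}$, so $|(\log j)'|\le C\theta$. Fix $\theta$ so small that $\frac12\le j\le2$ and $|j'|\le\frac1{16\Lambda}$. On $(0,\Lambda]$ define
$$\Psi(y)=\Big(\frac{R(s,v)}{R(\sigma(y),v)}\Big)^{p-1}=\Big(\frac{k(1)}{k(y)}\Big)^{p-1}.$$
Then $\Psi\ge c$, $\Psi(1)=1$ and $\kappa:=-\Psi'(1)\ge\frac{p-1}4$. Moreover
$$\Psi''=(p-1)k(1)^{p-1}k^{-p-1}(pj^2-kj')\ge c .$$
Hence $\Psi(y)\ge1-\kappa(y-1)+c(y-1)^2$ on $(0,\Lambda]$.

**Step 2: an inequality on every needle.** Use the decomposition associated with $E$, and put $y_q=(v-|K_q|)/(v-s)\ge0$. Then $\int y_q\,d\mathfrak q=1$. We claim that
$$R(s,v)^{p-1}\int|\nabla g|^p\,d\mathfrak m_q\ge1-\kappa(y_q-1)+c\,\Xi_q, \tag{3.6}$$
where
$$\Xi_q=\varepsilon_q^N+(a(E_q)/v)^N+(a(K_q)/v)^N+\big((1-y_q)^+\big)^2\le\pi^N+3 .$$
If $y_q>\Lambda$, then $1-\kappa(y_q-1)\le-1$, so the right side of (3.6) is negative for small $c$. If $y_q\le\Lambda$, Lemma 3.4 allows us to apply Lemma 2.3 to $g_q$. Together with (3.2), this shows that $y_q>0$ and that the left side is at least
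$$\Psi(y_q)\Big(1+c\varepsilon_q^N+c(a(E_q)/v)^N+c(a(K_q)/v)^N\Big).$$
Step 1 then gives (3.6).

**Step 3: integration.** The linear term in (3.6) has mean zero, so $\eta\ge c\int\Xi_q\,d\mathfrak q$. By Jensen's inequality,
$$e(E)\le C\eta^{1/N},\qquad\int\big(a(E_q)+a(K_q)\big)\,d\mathfrak q\le Cv\eta^{1/N}.$$
If $N\ge2$, then, since $(1-y_q)^+\le1$,
$$\int\big||K_q|-s\big|\,d\mathfrak q=2(v-s)\int(1-y_q)^+d\mathfrak q\le2v\Big(\int\big((1-y_q)^+\big)^2d\mathfrak q\Big)^{1/N}\le Cv\eta^{1/N}.$$
Now apply (3.5) to $E$ and to $K$. $\square$

We return to Assumption 3.1. Dividing $u$ by $M$ and $f$ by $\|f\|_{L^1}$, we may assume in the proofs of this section and the next that $\alpha=M=1$. Then $\Phi$ is concave and non-decreasing, with $\Phi(0)=0$ and $\Phi(v)=1$. By (3.1) and the Hardy–Littlewood inequality, the image of $|\nabla u|^p\mathfrak m$ under $|u|$ is at most $\Phi(\mu(\tau))\,d\tau$. That is,
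$$\int\psi(|u|)|\nabla u|^p\,d\mathfrak m\le\int_0^\infty\psi(\tau)\Phi(\mu(\tau))\,d\tau\qquad\text{for Borel }\psi\ge0. \tag{3.7}$$

Since $\mathfrak m$ has no atoms, for $s\in(0,v]$ we can choose a Borel set $E^s\subset\Omega$ of measure $s$ with $\{|u|>u^\sharp(s)\}\subset E^s\subset\{|u|\ge u^\sharp(s)\}$. We take $E^v=\Omega$. Put
$$Z=W-u^\sharp,\qquad\delta(s,s')=\frac{Z(s)-Z(s')}{W(s)-W(s')}\qquad(0<s<s'\le v).$$
The monotonicity of $Z$ in the next lemma is known for $p=2$; see [MV, Lemma 4.5].

**Lemma 3.7.** *The function $u^\sharp$ is locally Lipschitz on $(0,v]$, $Z$ is non-increasing, and $Z(v)=0$. In particular $0\le\delta\le1$. If $(1-\theta)s'\le s<s'\le v$ and $x$ is the pole of $E^{s'}$, then*
$$e(E^{s'})\le C\delta(s,s')^{1/N},\qquad\mathfrak m(E^{s'}\setminus B_{r_{s'}}(x))\le Cs^{1/N'}\delta(s,s')^{1/N}.$$
*If $N\ge2$, the last bound also holds for $\mathfrak m(E^s\setminus B_{r_s}(x))$.*

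*Proof.* Let $t=u^\sharp(s')$, $t'=u^\sharp(s)$ and $R=R(s,s')$. Suppose first that $t<t'$, so that $E^s\subset E^{s'}$. For $\tau\in(t,t')$ we have $s\le\mu(\tau)\le s'$. Define
$$\psi=\chi_{(t,t')}\,(\Phi\circ\mu)^{-\frac1{p-1}},\qquad L=\int_t^{t'}\psi,\qquad g=\frac1L\int_0^{|u|}\psi .$$
The function $g$ is admissible in Proposition 3.6 for the pair $E^s\subset E^{s'}$, and (3.7) gives $\int|\nabla g|^p\,d\mathfrak m\le L^{1-p}$. Hence
$$0\le\eta\le(R/L)^{p-1}-1. \tag{3.8}$$
In particular $t'-t\le\Phi(s')^{1/(p-1)}R$, which is also true when $t=t'$. So $u^\sharp$ is locally Lipschitz on $(0,v]$ and $-(u^\sharp)'\le-W'$ a.e. This proves the first assertions.

Substituting $\tau=u^\sharp(\xi)$ in $L$, we find
$$R-L=\int_s^{s'}\Phi^{-\frac1{p-1}}(-Z')\,d\xi,\qquad R=\int_s^{s'}\Phi^{-\frac1{p-1}}(-W')\,d\xi .$$
Since $\Phi(s')\le2\Phi(s)$, it follows that $1-L/R\le2^{1/(p-1)}\delta(s,s')$. If $\delta(s,s')\le2^{-p'}$, then $t<t'$ and $L\ge R/2$. In that case (3.8) gives $\eta\le C\delta(s,s')$, and Proposition 3.6 yields the estimates. If $\delta(s,s')>2^{-p'}$, they are trivial, because $e\le\pi$ and both sets have measure at most $2s$. $\square$

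**Theorem 3.8** (Quantitative Talenti-type comparison). *Let $(X,\mathsf d,\mathfrak m)$ be an essentially non-branching $\mathrm{CD}(N-1,N)$ space with $\mathfrak m(X)=1$, let $N,p\in(1,\infty)$, and let Assumption 3.1 hold. There is $c=c(N,p,v)>0$ such that:*

1. *for every $\rho\in(0,r_v]$,*
$$u^\star(\rho)+c\,(\pi-\operatorname{diam}X)^N\,w(\rho)+c\,M\,\mathcal A(\Omega)^N\,(r_v-\rho)\le w(\rho);$$
2. *for every $\ell\in[1,p]$,*
$$\int_\Omega|\nabla u|^\ell\,d\mathfrak m+c\,M^\ell\,\mathcal D(\Omega)\le\int_0^{r_v}|w'|^\ell\,d\mathfrak m_N .$$

*Proof of 1.* Let $s_1=(1-\theta)v$, $s\in[s_1,v)$ and $B=B_{r_v}(x_\Omega)$. We have $\mathfrak m(\Omega\triangle B)=2\mathfrak m(\Omega\setminus B)+\mathfrak m(B)-v$. So Lemma 3.7 and (3.4) give
$$e(\Omega)+\mathfrak m(\Omega\triangle B)\le C\delta(s,v)^{1/N}=C\big(Z(s)/W(s)\big)^{1/N}. \tag{3.9}$$
On $[s_1,v]$ we have $\Phi\ge\frac12$, so $W(s)\ge c(r_v-r_s)$. Therefore $Z(s)\ge c\mathcal A(\Omega)^N(r_v-r_s)$ on $[s_1,v]$. As $Z$ is non-increasing and $r_v-r_{s_1}\ge c$, the same bound holds on $(0,v]$ with a smaller constant.

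Lemmas 3.5 and 3.7 also give $\delta(s,s')\ge c(\pi-\operatorname{diam}X)^N$ whenever $(1-\theta)s'\le s<s'\le v$. Summing increments over a fine partition of $[s,v]$, we get $Z(s)\ge c(\pi-\operatorname{diam}X)^NW(s)$. Average the two bounds and take $s=H(\rho)$.

*Proof of 2.* Let $\Gamma=(\Phi/I)^{1/(p-1)}$, so that $|w'|=\Gamma\circ H$ and $-W'=\Gamma/I$. We may assume that $\int_0^v\Gamma^\ell=\int|w'|^\ell\,d\mathfrak m_N$ is finite. On $S=\{|\nabla u|>0\}$, Young's inequality gives
$$|\nabla u|^\ell\le\tfrac\ell p\,\Gamma(\mu(|u|))^{\ell-p}|\nabla u|^p+\big(1-\tfrac\ell p\big)\Gamma(\mu(|u|))^\ell .$$
Integrate over $S$. For the first term use (3.7) and substitute $\tau=u^\sharp(\xi)$. For the second use (2.4). Since $\Gamma^{\ell-p}\Phi=\Gamma^{\ell-1}I$ and $-(u^\sharp)'=\Gamma/I+Z'$, we obtain
$$\int_\Omega|\nabla u|^\ell\,d\mathfrak m\le\int_0^v\Gamma^\ell-\frac\ell p\int_0^v\Gamma^{\ell-1}I\,(-Z').$$
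On $[s_1,v]$ we have $\Gamma^{\ell-1}I\ge c$. So the last integral is at least $cZ(s_1)$, and $Z(s_1)\ge c\mathcal D(\Omega)$ by part 1. $\square$

## 4. Rigidity and stability

### 4.1. Rigidity

**Theorem 4.1.** *Let Assumption 3.1 hold and let $\rho\in(0,r_v)$.*

1. *If $u^\star(\rho)=w(\rho)$, then $u^\star=w$ on $[\rho,r_v]$, some point of $X$ is at distance $\pi$ from $x_\Omega$, and $\Omega=B_{r_v}(x_\Omega)$ up to a null set. If $X$ is $\mathrm{RCD}(N-1,N)$ with $N\ge2$, then $X$ is a spherical suspension with tip $x_\Omega$.*
2. *For $N\ge2$ and $\epsilon>0$ there is $\eta=\eta(\epsilon,N,p,v)>0$ such that, if $X$ is $\mathrm{RCD}(N-1,N)$ and $u^\star(\rho)\ge(1-\eta)w(\rho)$, then $X$ is $\epsilon$-close to a spherical suspension in the measured Gromov–Hausdorff sense.*

*Proof.* In case 1, $Z$ vanishes on $[H(\rho),v]$ by monotonicity. So the left side of (3.9) is zero, and Lemma 3.5 provides the antipodal point. By Ketterer's theorem [Ke], an $\mathrm{RCD}(N-1,N)$ space with two points at distance $\pi$ is a spherical suspension with these points as tips.

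In case 2, Theorem 3.8 gives $\pi-\operatorname{diam}X\le C\eta^{1/N}$. The class of normalized $\mathrm{RCD}(N-1,N)$ spaces is compact (see [MV, §4.2]). A contradicting sequence would therefore subconverge to a space of diameter $\pi$, which is a spherical suspension by [Ke]. $\square$

### 4.2. Stability

Lemma 3.7 places each superlevel set near a ball. To compare $|u|$ with a radial function, we must also control how the centres move.

**Lemma 4.2.** *Let $x$ be the pole of a set $E$, let $y\in X$ and $0<r\le r_{v_0}$. Then*
$$\min\{\mathsf d(x,y),r\}\le C\Big(e(E)+r^{1-N}\,\mathfrak m\big(B_r(y)\setminus B_r(x)\big)\Big).$$

*Proof.* Let $d=\mathsf d(x,y)>0$ and $\lambda=\frac{\pi-r_{v_0}}{10\pi}\min\{d,r\}$. Then $10\lambda\le\min\{d,r,\pi-r\}$, and it suffices to bound $\lambda$. The ball $B=B_\lambda(y)$ has measure at least $c\lambda^N$. If $d\ge r+\lambda$, then $\lambda\simeq r$ and $B\subset B_r(y)\setminus B_r(x)$, and we are done.

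Suppose $d<r+\lambda$, so that $d\le C\lambda$. By (3.3) and Lemma 3.3,
$$\mathfrak m_q(B)\le H(d+\lambda+\varepsilon_q)\le C(\lambda+\varepsilon_q)^N .$$
The needles with $A\varepsilon_q>\lambda$ thus contribute at most $Ce(E)^N$ to $\mathfrak m(B)$. So either $\lambda\le Ce(E)$, and we are done, or the set $Q'=\{q:A\varepsilon_q\le\lambda,\ \mathfrak m_q(B)>0\}$ satisfies $\mathfrak q(Q')\ge c$.

For $q\in Q'$ choose $t_0$ with $\gamma_q(t_0)\in B$. By (3.3), $d-2\lambda<t_0<d+\lambda$. Every $t\in(r,r+2\lambda)$ satisfies $t<D_q$ and $|t-t_0|<r-6\lambda$. Hence $\gamma_q(t)\in B_r(y)\setminus B_r(x)$, and
$$\mathfrak m_q\big(B_r(y)\setminus B_r(x)\big)\ge H(r+2\lambda)-H(r+\lambda)\ge c\lambda r^{N-1}.$$
Integrating over $Q'$ completes the proof. $\square$

For $x\in X$ let $u_x(y)=u^\sharp\big(\mathfrak m(B_{\mathsf d(x,y)}(x))\big)$. This is the non-increasing function of $\mathsf d(x,\cdot)$ that is equimeasurable with $|u|$.

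**Theorem 4.3** (Stability). *Let Assumption 3.1 hold with $N\ge2$ and $p\ge2$. Let $b\in[1,\infty]$, with $b>1$ if $N=p=2$, and put $\Delta=M^{-1}\|w-u^\star\|_{L^b((0,r_v),\mathfrak m_N)}$. Then $x_0=x_\Omega$ satisfies*
$$\big(\pi-\max\mathsf d(x_0,\cdot)\big)+\mathfrak m\big(\Omega\triangle B_{r_v}(x_0)\big)+\frac1M\big\||u|-u_{x_0}\big\|_{L^1(X)}\le C(N,p,v,b)\,\Delta^{1/N}.$$

*Proof.* Monotonicity gives $Z(s)\le\Delta s^{-1/b}$. So (3.9) with $s=(1-\theta)v$ and Lemma 3.5 bound the first two terms. For the third, let $s_k=(1-\theta)^kv$ and $\rho_k=r_{s_k}$, and let $x_k$ be the pole of $E^{s_k}$. Put
$$\delta_k=\delta(s_{k+1},s_k),\qquad\Theta_k=\sum_{j\le k}\delta_j^{1/N},\qquad W_k=W(s_{k+1})-W(s_k).$$

**Step 1: motion of the poles.** We claim that
$$\min\{\mathsf d(x_k,x_{k+1}),\rho_{k+1}\}\le C\big(\delta_k^{1/N}+\delta_{k+1}^{1/N}\big).$$
Write $r=\rho_{k+1}$ and $E=E^{s_{k+1}}$. We may assume $\delta_{k+1}^{1/N}\le r$. By Lemma 3.7 and (3.4),
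$$\begin{aligned}\mathfrak m\big(B_r(x_{k+1})\setminus B_r(x_k)\big)&\le\big(\mathfrak m(B_r(x_{k+1}))-s_{k+1}\big)+\mathfrak m(E\setminus B_r(x_{k+1}))+\mathfrak m(E\setminus B_r(x_k))\\&\le Cr^{N-1}\big(\delta_k^{1/N}+\delta_{k+1}^{1/N}\big).\end{aligned}$$
Lemma 4.2 proves the claim. Summing it, we get $\min\{\mathsf d(x_0,x_k),\rho_k\}\le C_1\Theta_k$.

**Step 2: superlevel sets.** Let $B^s$ be the ball centred at $x_0$ with measure $s$. We claim that for $s\in[s_{k+1},s_k)$,
$$\mathfrak m(E^s\triangle B^s)\le Cs_k^{1/N'}\big(\Theta_k+\delta(s,s_k)^{1/N}\big). \tag{4.1}$$
If $C_1\Theta_k\ge\rho_k$, this holds because the left side is at most $2s_k$. Otherwise $\mathsf d(x_0,x_k)\le C_1\Theta_k<\rho_k$. The ball $B'=B_{r_s+C_1\Theta_k}(x_0)$ then contains $B_{r_s}(x_k)$, and it contains $B^s$ by (2.1). Since $e(\Omega)\le C\Theta_k\le C\rho_k$, (3.4) gives $\mathfrak m(B')-s\le Cs_k^{1/N'}\Theta_k$. Therefore
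$$\tfrac12\mathfrak m(E^s\triangle B^s)=\mathfrak m(E^s\setminus B^s)\le\mathfrak m(E^s\setminus B_{r_s}(x_k))+Cs_k^{1/N'}\Theta_k,$$
and Lemma 3.7 gives (4.1).

**Step 3: summation.** By the layer cake formula and the substitution $t=u^\sharp(s)$,
$$\big\||u|-u_{x_0}\big\|_{L^1}=\int_0^v\mathfrak m(E^s\triangle B^s)\,(-u^\sharp)'(s)\,ds .$$
On $[s_{k+1},s_k)$ we have $-(u^\sharp)'\le-W'\simeq W_k/s_k$, and hence $\delta(s,s_k)\le C\delta_ks_k/(s_k-s)$. Put $\omega_k=s_k^{1/N'}W_k$. By (4.1), the integral is at most $C\sum_k\omega_k\Theta_k$.

Now $W_k\simeq\Phi(s_k)^{1/(p-1)}s_k^{1-p'/N'}$, so $\omega_k\simeq\Phi(s_k)^{1/(p-1)}s_k^{1-(p'-1)/N'}$. The last exponent is at least $1/N$, because $p'\le2$. Thus $\sum_{k\ge j}\omega_k\le C\omega_j$, and
$$\sum_k\omega_k\Theta_k\le C\sum_j\delta_j^{1/N}\omega_j=C\sum_j(\delta_jW_j)^{1/N}(s_jW_j)^{1/N'}.$$
Since $\delta_jW_j\le Z(s_{j+1})\le C\Delta s_j^{-1/b}$ and $\Phi\le1$, the right side is at most $C\Delta^{1/N}\sum_js_j^{\chi/N}$, where
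$$\chi=(N-1)\Big(2-\frac{p'}{N'}\Big)-\frac1b\ \ge\ \frac{2(N-1)}N-\frac1b\ \ge\ 0 .$$
We have $\chi=0$ only when $N=p=2$ and $b=1$. So the series converges. $\square$

## 5. Applications

### 5.1. The Lévy–Gromov inequality with optimal asymmetry exponent

**Theorem 5.1.** *There is $c_N>0$, depending only on $N$, such that every Borel set $E\subset X$ of measure $v\in(0,1)$ satisfies*
$$\operatorname{Per}(E)\ge I(v)\Big(1+c_N\,\mathcal A(E)^N+c_N\,(\pi-\operatorname{diam}X)^N\Big).$$

*Proof.* Assume $\operatorname{Per}(E)<\infty$, and take Lipschitz $g_n\to\chi_E$ in $L^1$ with $\int\operatorname{lip}g_n\,d\mathfrak m\to\operatorname{Per}(E)$. Along a subsequence, $(g_n)_q\to\chi_{E_q}$ in $L^1(0,1)$ for a.e. $q$. By Fatou's lemma and lower semicontinuity of weighted total variation, $E_q$ has locally finite perimeter, and its jump set $J_q$ satisfies
$$\operatorname{Per}(E)\ge\int\sum_{\xi\in J_q}I_q(\xi)\,d\mathfrak q .$$
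Lemmas 3.4 and 2.2 give $a'(E_q)\ge v(1-v)\ge a(E_q)/2$. So by (2.3), (2.2) and Lemma 3.3,
$$\frac{\operatorname{Per}(E)}{I(v)}\ge\int(1+c\varepsilon_q^N)\Big(1+\frac{a(E_q)}{4N}\Big)d\mathfrak q\ge1+c\,e(E)^N+\frac1{4N}\int a(E_q)\,d\mathfrak q .$$
By Lemma 3.5, $\mathcal A(E)\le2\int a(E_q)\,d\mathfrak q+Ce(E)$ and $\pi-\operatorname{diam}X\le e(E)$. Since $a(E_q)\le1$ and all constants here depend only on $N$, the result follows. $\square$

### 5.2. The Saint-Venant and Faber–Krahn inequalities

For an open set $\Omega$ of measure $v\in(0,1)$ define, with $g$ ranging over $W_0^{1,p}(\Omega)$,
$$T_p(\Omega)=p'\max_g\Big(\int g\,d\mathfrak m-\frac1p\int|\nabla g|^p\,d\mathfrak m\Big),\qquad\lambda_p(\Omega)=\min_{\|g\|_{L^p}=1}\int|\nabla g|^p\,d\mathfrak m .$$
Non-negative extremals exist by the direct method, since $W^{1,p}(X)$ is reflexive and embeds compactly in $L^p$ (see [Ch, MS]). Let $T_*$ and $\lambda_*$ be the corresponding quantities for $[0,r_v)$ in the model space. The inequalities $T_2(\Omega)\le T_*$ and $\lambda_p(\Omega)\ge\lambda_*$ are proved in [MV] and [MS] respectively. See [Be] for earlier stability results on manifolds.

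**Theorem 5.2.** *There is $c=c(N,p,v)>0$ such that*
$$T_p(\Omega)\le T_*-c\,\mathcal D(\Omega),\qquad\lambda_p(\Omega)\ge\lambda_*+c\,\mathcal D(\Omega).$$

*Proof.* Let $u\ge0$ be an extremal. Compare it with $u-\tau T_{t,t'}(u)$ and let $\tau\downarrow0$. This gives (3.1) with $\alpha=1$. The datum is $f=1$ in the first problem, and $f=\lambda u^{p-1}$ with $\lambda=\lambda_p(\Omega)$ in the second.

In the first problem $T_p(\Omega)=\int u\,d\mathfrak m$ and $T_*=\int w\,d\mathfrak m_N$. So it suffices to integrate Theorem 3.8(1).

In the second we may assume $\lambda\le2\lambda_*$, since $\mathcal D$ is bounded. For $w_k=\min\{w,k\}$, (2.5) gives
$$\|w_k'\|_p^p=\int f^\star w_k\,d\mathfrak m_N\le\lambda\|w_k\|_p\le\lambda\lambda_*^{-1/p}\|w_k'\|_p .$$
Letting $k\to\infty$ and using Theorem 3.8(2), we get
$$\lambda+cM^p\mathcal D(\Omega)\le\|w'\|_p^p\le\lambda\,(\lambda/\lambda_*)^{1/(p-1)}.$$
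In particular $\lambda\ge\lambda_*$ and $\|w'\|_p\le C$. It remains to show that $M\ge c$.

For $\rho\le\min\{r_v,\pi/2\}$, the density $h$ increases on $[0,\rho]$. Hölder's inequality and Lemma 3.7 then give
$$\|(u^\star-u^\star(\rho))^+\|_p\le\rho\|(u^\star)'\|_p\le\rho\|w'\|_p .$$
Hence $1\le u^\star(\rho)+C\rho$, and $u^\star(\rho)\ge\frac12$ for some $\rho=\rho(N,p,v)>0$. Therefore $M^{p-1}\ge\lambda_*2^{1-p}H(\rho)$. $\square$

### 5.3. Optimality of the exponent

**Proposition 5.3.** *Fix $N,p\in(1,\infty)$ and $v\in(0,1)$. For small $\epsilon>0$ there are $\mathrm{RCD}(N-1,N)$ spaces $X_\epsilon$ and open sets $\Omega_\epsilon$ of measure $v$ such that $\pi-\operatorname{diam}X_\epsilon\ge c\epsilon$ and $\mathcal A(\Omega_\epsilon)\ge c\epsilon$, while*
$$\operatorname{Per}(\Omega_\epsilon)-I(v)\le C\epsilon^N,\qquad T_*-T_p(\Omega_\epsilon)\le C\epsilon^N,\qquad\lambda_p(\Omega_\epsilon)-\lambda_*\le C\epsilon^N. \tag{5.1}$$
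*If $N\ge2$, one can arrange that $\mathfrak m(\Omega_\epsilon\triangle B)\ge c\epsilon$ for every metric ball $B$, of any radius.*

For the torsion function of $\Omega_\epsilon$, both $\|w-u^\star\|_{L^1}$ and $\|w'\|_p^p-\|\nabla u\|_p^p$ equal $T_*-T_p(\Omega_\epsilon)$. By monotonicity, $w(\rho)-u^\star(\rho)\le C\epsilon^N/H(\rho)$. So the exponents are optimal in Theorem 3.8(1) at every $\rho\in(0,r_v)$, in Theorem 3.8(2) for $\ell=p$, in Theorem 4.3 for $b=1$, and in Theorems 5.1 and 5.2. We do not claim optimality in Theorem 4.3 for $b>1$.

*Proof.* **Step 1: the deficits.** Suppose that $X_\epsilon$ carries a $1$-Lipschitz function $\varrho:X_\epsilon\to[0,\pi]$ with
$$\varrho_\#\mathfrak m\le(1+C\epsilon^N)\,\mathfrak m_N. \tag{5.2}$$
The two probability measures then differ by $O(\epsilon^N)$ in total variation. Let $\Omega_\epsilon=\{\varrho<R_\epsilon\}$ have measure $v$. Then $R_\epsilon=r_v+O(\epsilon^N)$ and $\operatorname{Per}(\Omega_\epsilon)\le(1+C\epsilon^N)h(R_\epsilon)$. Let $g$ be the model torsion function or first eigenfunction, extended by zero beyond $r_v$. It is Lipschitz and non-increasing. The competitor $(g\circ\varrho-g(R_\epsilon))^+$ gives the other two bounds in (5.1).

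**Step 2: any $N>1$.** Take $X_\epsilon=[\epsilon,\pi]$ with the normalized restriction of $\mathfrak m_N$, and $\varrho(t)=t$. Then (5.2) holds and the diameter is $\pi-\epsilon$. A ball $B_{r_v}(x)$ with $x\le r_v$ contains $(R_\epsilon,r_v+\epsilon)$. One with $x>r_v$ has measure at least $c$ outside $\Omega_\epsilon$. So $\mathcal A(\Omega_\epsilon)\ge c\epsilon$.

**Step 3: $N\ge2$ and arbitrary radii.** Consider the convex spherical quadrilateral
$$X_\epsilon=\{x\in\mathbb S^2:\ |x_2|\le x_1,\ \epsilon|x_3|\le x_1\},$$
with probability measure proportional to $x_1^{N-2}\,d\mathrm{vol}$. Since $\operatorname{Hess}x_1=-x_1g_{\mathbb S^2}$, its $N$-Bakry–Émery tensor is $(N-1)g_{\mathbb S^2}$. So it is an $\mathrm{RCD}(N-1,N)$ space. On $X_\epsilon$ we have $x_1\ge c\epsilon$, hence $\operatorname{diam}X_\epsilon\le\pi-c\epsilon$.

Write $x=(\sin\varrho\cos\phi,\sin\varrho\sin\phi,\cos\varrho)$. The set $X_\epsilon$ is contained in the lune $\{|\phi|\le\pi/4\}$ and agrees with it for $2\epsilon\le\varrho\le\pi-2\epsilon$. The density is proportional to $\sin^{N-1}\varrho\,\cos^{N-2}\phi$, so (5.2) holds.

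Suppose that $\mathfrak m(\Omega_\epsilon\triangle B_{\rho_\epsilon}(z_\epsilon))=o(\epsilon)$ along a sequence $\epsilon\to0$. Any limit of these spherical caps meets the lune in $\{\varrho<r_v\}$, up to a null set. Hence $z_\epsilon\to(0,0,1)$ and $\rho_\epsilon\to r_v$. Let $(\tau_\epsilon,\phi_\epsilon)$ be the coordinates of $z_\epsilon$, so that $\arctan\epsilon\le\tau_\epsilon\to0$. By the spherical law of cosines, the boundary of the cap is the graph
$$\varrho=\rho_\epsilon+\tau_\epsilon\cos(\phi-\phi_\epsilon)+O(\tau_\epsilon^2).$$
The functions $1,\cos\phi,\sin\phi$ are linearly independent on $[-\frac\pi4,\frac\pi4]$. Therefore
$$\mathfrak m(\Omega_\epsilon\triangle B_{\rho_\epsilon}(z_\epsilon))\ge c\int_{-\pi/4}^{\pi/4}\big|\rho_\epsilon-R_\epsilon+\tau_\epsilon\cos(\phi-\phi_\epsilon)\big|\,d\phi-C\tau_\epsilon^2\ge c\tau_\epsilon,$$
a contradiction. $\square$

## 6. Appendix: smooth Riemannian manifolds with positive Ricci curvature

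Let $(X,g)$ be a closed connected manifold of dimension $N\ge2$ with $\operatorname{Ric}\ge(N-1)g$, and let $\mathfrak m$ be the normalized volume. Let $\mathbf A$ be a bounded measurable field of endomorphisms with $g(\mathbf A\xi,\xi)\ge\alpha|\xi|^2$.

**Theorem 6.1.** *Let $\Omega\subset X$ be open with $\mathfrak m(\Omega)=v\in(0,1)$, let $f\in L^2(\Omega)$, and let $u\in W^{1,2}_0(\Omega)$ solve $-\operatorname{div}(\mathbf A\nabla u)=f$. Let $w$ solve $-\alpha\Delta w=f^\star$ in a cap of radius $r_v$ of $\mathbb S^N$, with zero boundary values. At distance $\rho\in(0,r_v]$ from the centre of the cap,*
$$w(\rho)-u^\star(\rho)\ge\frac{c(N,v)}\alpha\,\|f\|_{L^1(\mathfrak m)}\,(r_v-\rho)\Big(\mathcal A(\Omega)^N+(\pi-\operatorname{diam}X)^N\Big).$$
*Neither exponent can be lowered, here or in Theorems 5.1 and 5.2, even among smooth metrics on $\mathbb S^N$ with sectional curvature at least $1$.*

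*Proof.* The inequality follows from Remark 3.2 and Theorem 3.8, since $w(\rho)\ge cM(r_v-\rho)$.

For optimality, fix a regularized minimum $\mathsf M(y,z)$ on the positive quadrant. We take it smooth, concave, $1$-homogeneous and non-decreasing in each variable, with $\mathsf M\le\min\{y,z\}$ and equality when $y/z\notin(\frac23,\frac32)$. Put
$$\psi(\varrho)=\mathsf M\big(\sin(\varrho-\epsilon),\tfrac12\sin\varrho\big)\qquad\text{on }[\epsilon,\tfrac\pi2],$$
and extend $\psi$ to $[\epsilon,\pi-\epsilon]$ by symmetry about $\pi/2$. Then $\psi=\sin(\varrho-\epsilon)$ near $\epsilon$. Also $\psi\le\frac12\sin\varrho$, with equality on $[4\epsilon,\pi-4\epsilon]$.

Concavity of $\mathsf M$ and Euler's identity give $\psi''+\psi\le0$. Since $\psi'\ge0$ on $[\epsilon,\pi/2]$, it follows that $\psi'^2+\psi^2\le1$. So $d\varrho^2+\psi^2g_{\mathbb S^{N-1}}$ is a smooth metric on $\mathbb S^N$ with sectional curvature at least $1$ and diameter $\pi-2\epsilon$. It satisfies (5.2), so (5.1) holds for $\Omega_\epsilon=\{\varrho<R_\epsilon\}$.

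Let $x=(\tau,\vartheta)$ be any point, so $\tau\ge\epsilon$. Its distance from $(\varrho,\vartheta')$ is at most $|\varrho-\tau|+\psi(\tau)\angle(\vartheta,\vartheta')$, and $\psi(\tau)\le\frac12\min\{\tau,1\}$. If $\tau\le r_v$, then $B_{r_v}(x)$ contains
$$\{r_v<\varrho<r_v+\epsilon/2,\ \angle(\vartheta,\vartheta')\le1\}.$$
If $\tau>r_v$, it contains $\{|\varrho-\tau|<r_v/2,\ \angle(\vartheta,\vartheta')\le r_v/2\}$. In both cases $\mathfrak m(B_{r_v}(x)\setminus\Omega_\epsilon)\ge c\epsilon$. Hence $\mathcal A(\Omega_\epsilon)\ge c\epsilon$, and we conclude as in §5.3. $\square$
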